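\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The homotopy rigidity of toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R18, 55P15; Secondary 55P60, 14M25}
\keywords{cohomological rigidity, toric orbifold, localization}

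\begin{abstract}
We determine the homotopy type of every $4$-dimensional toric orbifold, with no restriction on torsion. As a consequence, every isomorphism between the integral cohomology rings of two such orbifolds is induced by a homotopy equivalence. In each even dimension greater than four, the cohomology ring fails to determine the homotopy type, even after localization at any given prime. For $2d$-dimensional toric orbifolds with torsion-free cohomology, we prove that the ring determines the $p$-local homotopy type if and only if $d\leq p$.
\end{abstract}

\maketitle

\section{Introduction}

A rigidity theorem states that, within some class of spaces, an algebraic invariant is enough to recover a space. In toric topology the invariant is usually the integral cohomology ring, and the \emph{cohomological rigidity problem} of Masuda and Suh \cite{MS} is concerned with recovering a toric or quasitoric manifold up to homeomorphism or diffeomorphism. For toric orbifolds this is too much to ask. The cohomology ring of a weighted projective space determines its homotopy type but not its homeomorphism type \cite{BFNR}. This led Fu, So and Song \cite{FSS1} to the following question.

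\begin{question}\label{ques}
Does the graded integral cohomology ring of a toric orbifold determine its homotopy type among toric orbifolds?
\end{question}

If $X$ is a $4$-dimensional toric orbifold, then $H^3(X)$ is a finite cyclic group. It is shown in \cite{FSS1} that the odd part of this group is carried by a Moore space which splits off $X$, and that Question~\ref{ques} has an affirmative answer in dimension $4$ when $H^3(X)$ has odd order. Toward the remaining case, So \cite{So} studied the Steenrod operations of $X$. Cutler and So \cite{CS} introduced a finer relation called proper isomorphism, and showed that each of its classes contains at most two homotopy types. In the opposite direction, Fu, Gong, Ivanov and Li \cite{FGIL} recently found counterexamples among projective toric manifolds in every even real dimension at least $8$. To our knowledge, this left Question~\ref{ques} open in dimension $4$ in the presence of $2$-torsion, and in dimension $6$.

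In this paper we settle both cases, and we also answer the question after localization at each prime. Cohomology has integral coefficients unless others are indicated. We write $\Z_m=\Z/m\Z$ and $P^3(m)=S^2\cup_me^3$, so that $P^3(1)$ is contractible.

We begin with an explicit model in dimension $4$. Let $Q=(q_{kl})$ be a symmetric integral $(n\times n)$-matrix and let $m\geq1$. Define
\begin{equation}\label{eq_model}
C(Q,m)=\Big(\bigvee_{k=1}^nS^2\vee P^3(m)\Big)\cup_fe^4,\qquad
f=\sum_kq_{kk}(\mu_k\circ\eta)+\sum_{k<l}q_{kl}[\mu_k,\mu_l]+m(\nu\circ\eta).
\end{equation}
Here $\mu_k$ is the inclusion of the $k$-th sphere, $\nu$ is the inclusion of the bottom cell of $P^3(m)$, $\eta$ is the Hopf map and $[-,-]$ is the Whitehead product. The last term of $f$ vanishes if $m$ is odd and has order two if $m$ is even.

A $4$-dimensional toric orbifold $X$ is given by primitive vectors $\xi_1,\dots,\xi_{n+2}\in\Z^2$ assigned in cyclic order to the edges of a polygon. Put $d_{ij}=\det(\xi_i,\xi_j)$ and $m_X=\gcd\{d_{ij}\}$. Let $Q_X$ be the matrix, in any basis, of the symmetric bilinear form
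\begin{equation}\label{eq_form}
(t,t')\longmapsto\sum_{i<j}d_{ij}t_it'_j\qquad\text{on}\qquad
\Lambda=\Big\{t\in\Z^{n+2}\ \Big|\ \sum_it_i\xi_i=0\Big\}\cong\Z^n.
\end{equation}

\begin{thm}\label{thm_model}
Every $4$-dimensional toric orbifold $X$ is homotopy equivalent to $C(Q_X,m_X)$. If $m_X=2^sq$ with $q$ odd, then $X\simeq C(Q_X,2^s)\vee P^3(q)$. No Moore space $P^3(k)$ with $k$ even is a homotopy retract of $X$.
\end{thm}

The second assertion recovers the splitting of \cite{FSS1} and identifies the other summand. The third shows that the splitting never extends to the prime $2$. Rigidity holds nonetheless, because the obstruction to splitting is the same for all toric orbifolds.

\begin{thm}\label{thm_rigidity}
Let $X$ and $X'$ be $4$-dimensional toric orbifolds. Every graded ring isomorphism $H^*(X')\to H^*(X)$ is induced by a homotopy equivalence $X\to X'$. In particular, $X\simeq X'$ if and only if $m_X=m_{X'}$ and $Q_{X'}$ is integrally congruent to $\pm Q_X$.
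\end{thm}

The next theorem describes the situation in higher dimensions.

\begin{thm}\label{thm_higher}
Let $p$ be a prime and let $d\geq1$.
\begin{enumerate}
\item Suppose $d\leq p$. If $X$ and $X'$ are $2d$-dimensional toric orbifolds with no $p$-torsion in their cohomology, then every graded ring isomorphism $H^*(X';\Z_{(p)})\to H^*(X;\Z_{(p)})$ is induced by a homotopy equivalence $X_{(p)}\to X'_{(p)}$.
\item Suppose $d>p$. There are two $2d$-dimensional projective toric orbifolds whose integral cohomology rings are torsion-free and isomorphic, and whose $p$-localizations are not stably homotopy equivalent.
\item Suppose $d\geq3$ and $p$ is odd. There are arbitrarily large finite families of $2d$-dimensional projective toric orbifolds with isomorphic integral cohomology rings and pairwise distinct $p$-local homotopy types.
\end{enumerate}
\end{thm}

Thus the bound on the dimension in part (1) is optimal at every prime, and for $d\geq3$ the hypothesis on torsion cannot be removed.

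\begin{cor}\label{cor_answer}
Question~\ref{ques} has an affirmative answer in dimension $2d$ if and only if $d\leq2$. For each prime $p$, the same is true with ``$p$-local homotopy type'' in place of ``homotopy type''.
\end{cor}

Part (1) of Theorem~\ref{thm_higher} applies to all quasitoric manifolds of dimension at most $2p$. Earlier local results for manifolds include the stable rigidity theorem of Hasui and Kishimoto \cite{HK} in dimensions at most $2p^2-4$, and the unstable results of Fu, So, Song and Theriault \cite{FSST} over products of simplices. Part (2) shows that the theorem of \cite{HK} does not extend to orbifolds with torsion-free cohomology. Our counterexamples are singular, and we do not resolve the integral rigidity problem for smooth $6$-dimensional toric or quasitoric manifolds.

The paper is organized as follows. Section~\ref{sec_toric} recalls toric orbifolds and presents a $4$-dimensional one as the mapping cone of a map defined on $\Sigma T^2$. In Section~\ref{sec_attach} we compute the attaching map of its top cell, and in Section~\ref{sec_model} we study the complexes $C(Q,m)$. Section~\ref{sec_local} proves a $p$-local rigidity statement for spaces with a suitable self-map. The counterexamples are constructed in Section~\ref{sec_examples}, and the main theorems are deduced in Section~\ref{sec_proof}.

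\section{Toric orbifolds}\label{sec_toric}

We use the constructive definition of \cite[Section 7]{DJ} and \cite{PS}. Let $P$ be a simple $d$-polytope. Assign a primitive vector $\xi_F\in\Z^d=\Hom(S^1,T^d)$ to each facet $F$, in such a way that the vectors of the facets meeting at any vertex are linearly independent. For a face $E$, let $T_E\subset T^d$ be the subtorus generated by the circles $\xi_F$ with $F\supset E$. The associated \emph{toric orbifold} is
\[
X=P\times T^d/_\sim,
\]
where $(x,t)\sim(x,t')$ if $x$ lies in the relative interior of $E$ and $t^{-1}t'\in T_E$. Projective toric varieties with simplicial fans are of this form \cite[Chapter 12]{CLS}, and we call them \emph{projective toric orbifolds}. We identify $P$ with the subspace $P\times\{1\}$ of $X$. For $\ell\geq1$, the \emph{power map} $\psi^\ell\colon X\to X$ is defined by $[x,t]\mapsto[x,t^\ell]$.

The following facts are known; compare \cite{KMZ,HKS}.

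\begin{lemma}\label{lem_basic}
Let $X$ be a toric orbifold of dimension $2d\geq4$.
\begin{enumerate}
\item $X$ is simply connected, and $H_2(X)$ is generated by the $2$-spheres lying over the edges of $P$.
\item $H^{2d-1}(X)$ is isomorphic to the quotient of $\Z^d$ by the span of the vectors $\xi_F$.
\item $H^*(X;\Q)$ is concentrated in even degrees, and $\psi^\ell$ acts on $H^{2j}(X;\Q)$ as $\ell^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_j$ be the part of $X$ over the $j$-skeleton of $P$. It is obtained from $X_{j-1}$ by attaching $E\times T^d/T_E\cong D^j\times T^j$ along its boundary for each $j$-face $E$. Collapse the contractible subspace $P$. Then $X_1$ becomes the wedge of the spheres over the edges, and a $j$-face contributes only cells of dimension at least $j+1$. This proves (1).

Since $\dim X_j=2j$, there is an exact sequence
\[
H^{2d-2}(X_{d-1},X_{d-2})\longrightarrow H^{2d-1}(X,X_{d-1})\longrightarrow H^{2d-1}(X)\longrightarrow0.
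\]
Up to signs, the first map is the sum of the pullbacks $H^{d-1}(T^d/T_F)\to H^{d-1}(T^d)$ over the facets $F$. Poincar\'e duality in $T^d$ identifies the image of the $F$-th summand with $\Z\xi_F$, which proves (2).

The ring $H^*(X;\Q)$ is generated in degree two \cite{DJ,PS}. As $\psi^\ell$ has degree $\ell$ on the sphere over each edge, (3) follows from (1).
\end{proof}

Now let $d=2$. Let $E_1,\dots,E_{n+2}$ be the edges of $P$ in cyclic order, and let $\xi_i=(a_i,b_i)$ be the vector of $E_i$. As in \cite{FSS1}, we allow $n=0$. Since $\xi_i$ is primitive, the character
\[
\chi_i\colon T^2\to S^1,\qquad\chi_i(t_1,t_2)=t_1^{-b_i}t_2^{a_i},
\]
has kernel $T_{E_i}$. Let $W=\bigvee_{i=1}^{n+2}S^2$, and let $\iota_i\colon S^2\to W$ be the inclusions.

\begin{lemma}\label{lem_cone}
$X$ is homotopy equivalent to the mapping cone of the ordered sum
\[
g=\iota_1\circ\Sigma\chi_1+\dots+\iota_{n+2}\circ\Sigma\chi_{n+2}\colon\Sigma T^2\longrightarrow W.
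\]
\end{lemma}

\begin{proof}
We have $X\simeq X/P$. The characters $\chi_i$ identify $X_1/\partial P$ with $\bigvee_i(E_i/\partial E_i)\wedge S^1=W$. Take the vertex $v$ between $E_{n+2}$ and $E_1$ as the base point of $P$. The quotient map $P\times T^2\to X/P$ collapses $P\times\{1\}\cup\{v\}\times T^2$, so $X/P$ is obtained from $W$ by attaching $P\wedge T^2$ along $\partial P\wedge T^2$. The space $P\wedge T^2$ is the reduced cone on $\partial P\wedge T^2=\Sigma T^2$. On the part of the suspension coordinate which runs through $E_i$, the attaching map is $\iota_i\circ\Sigma\chi_i$.
\end{proof}

\section{The attaching map of the 4-cell}\label{sec_attach}

\subsection{The third homotopy group}

For a simply connected space $Z$ and $x,y\in\pi_2(Z)$, write $\gamma(x)=x\circ\eta\in\pi_3(Z)$. We choose the sign of the Whitehead product so that $[x,y]=\gamma(x+y)-\gamma(x)-\gamma(y)$. We need three results of J.~H.~C.~Whitehead \cite{Wh}; see also \cite{Ba}.

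\begin{enumerate}
\item[(W1)] The product $[x,y]$ is symmetric and bilinear, and $\gamma(kx)=k^2\gamma(x)$ for $k\in\Z$. In particular $[x,x]=2\gamma(x)$.
\item[(W2)] Let $Z$ be a finite wedge of $2$-spheres and let $H=\pi_2(Z)$. The elements $\gamma(x)$ generate $\pi_3(Z)$, and $\gamma(x)\mapsto x\otimes x$ defines an isomorphism from $\pi_3(Z)$ to the group of symmetric tensors in $H\otimes H$. We may therefore regard $h\in\pi_3(Z)$ as a symmetric bilinear form on $H^2(Z)=\Hom(H,\Z)$. It is the cup product form of $Z\cup_he^4$.
\item[(W3)] For $k$ even, $\pi_3(P^3(k))$ is cyclic of order $2k$. It is generated by $\gamma(\nu)$, where $\nu$ is the bottom cell.
\end{enumerate}

If $\nu\in\pi_2(Z)$ satisfies $m\nu=0$, then (W1) gives
\begin{equation}\label{eq_orders}
m[x,\nu]=0\ \text{ for all }x,\qquad2m\gamma(\nu)=0,\qquad m^2\gamma(\nu)=0.
\end{equation}
In particular, $m\gamma(\nu)=0$ when $m$ is odd.

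\subsection{A cell structure}

Keep the notation of Lemma~\ref{lem_cone}, and let $H=\pi_2(W)$. Define
\begin{equation}\label{eq_h}
\alpha=\sum_ia_i\iota_i,\qquad\beta=\sum_ib_i\iota_i,\qquad
h=\sum_ia_ib_i\gamma(\iota_i)+\sum_{i<j}a_ib_j[\iota_i,\iota_j].
\end{equation}
Comparing coefficients shows that, as a tensor,
\begin{equation}\label{eq_tensor}
h=\sum_{i<j}d_{ij}\,\iota_i\otimes\iota_j+\beta\otimes\alpha.
\end{equation}
The lattice $\Lambda$ is the annihilator of $\alpha$ and $\beta$ in $\Hom(H,\Z)=\Z^{n+2}$. By \eqref{eq_tensor}, the form \eqref{eq_form} is the restriction of $h$ to $\Lambda$. In particular it is symmetric.

\begin{prop}\label{prop_cells}
There is a homotopy equivalence $X\simeq(W\cup_\alpha e^3\cup_\beta e^3)\cup_he^4$.
\end{prop}

\begin{proof}
By the Bott--Samelson theorem, the Pontryagin ring $H_*(\Omega W)$ is the tensor algebra on $H_1(\Omega W)=H$. For a pointed map $\phi\colon T^2\to\Omega W$, let $\phi_1,\phi_2\in H$ be the images of the two coordinate circles, and put $D(\phi)=\phi_*[T^2]\in H\otimes H$. The formula for the diagonal of $[T^2]$ shows that the pointwise product of two maps satisfies
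\begin{equation}\label{eq_product}
(\phi\phi')_k=\phi_k+\phi'_k,\qquad D(\phi\phi')=D(\phi)+D(\phi')+\phi_1\otimes\phi'_2-\phi_2\otimes\phi'_1.
\end{equation}
Also $D(\phi)=0$ if $\phi$ factors through a circle.

Let $\phi$ be the adjoint of $g$. It is an ordered product of $n+2$ maps. The $i$-th of them factors through $\chi_i$ and sends the coordinate circles to $-b_i\iota_i$ and $a_i\iota_i$. Hence
\[
\phi_1=-\beta,\qquad\phi_2=\alpha,\qquad D(\phi)=\sum_{i<j}d_{ij}\,\iota_i\otimes\iota_j.
\]
Let $p_1,p_2\colon T^2\to S^1$ be the projections and let $q\colon T^2\to S^2$ be the pinch map. View $-\beta$ and $\alpha$ as loops in $\Omega W$, and put $\phi'=((-\beta)\circ p_1)\cdot(\alpha\circ p_2)$. Then $D(\phi')=-\beta\otimes\alpha$. The maps $\phi$ and $\phi'$ are homotopic on $S^1\vee S^1$. By the exact sequence of groups
\[
\pi_2(\Omega W)\xrightarrow{\ q^*\ }[T^2,\Omega W]\longrightarrow[S^1\vee S^1,\Omega W],
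\]
we have $\phi\simeq\phi'\cdot(\tilde h\circ q)$ for some $\tilde h\in\pi_2(\Omega W)=\pi_3(W)$. By \eqref{eq_product}, the Hurewicz image of $\tilde h$ in $H_2(\Omega W)$ is $D(\phi)-D(\phi')$, which is the tensor \eqref{eq_tensor}.

Since $\Omega S^2\simeq S^1\times\Omega S^3$, the adjoint of $\eta$ has as its Hurewicz image a generator of $H_2(\Omega S^2)$. By naturality, the Hurewicz map $\pi_3(W)\to H_2(\Omega W)$ sends $\gamma(x)$ to $\pm x\otimes x$, with a sign independent of $x$. So $\tilde h=\pm h$ by (W2).

Taking adjoints, we find that $g$ is homotopic to the composite
\[
\Sigma T^2\xrightarrow{\ \Sigma p_1+\Sigma p_2+\Sigma q\ }S^2\vee S^2\vee S^3\xrightarrow{\ (-\beta,\,\alpha,\,\pm h)\ }W.
\]
The first map is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. Signs do not affect the mapping cone, and Lemma~\ref{lem_cone} completes the proof.
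\end{proof}

\begin{remark}
When $X$ has a smooth fixed point, Proposition~\ref{prop_cells} and (W2) give cup products with coefficients $a_ib_j$ for $i\leq j$. This formula is due to Fu, So and Song \cite{FSS2}. For $H^3(X)=0$, the lattice $\Lambda$ is used in \cite{SS} to describe the second cohomology. What we need here is the class $h$ itself, which contains more information than the integral cup products when there is torsion.
\end{remark}

\subsection{The normal form}

\begin{prop}\label{prop_normal}
Let $m=m_X$. For a suitable basis of $\Lambda$, we have $X\simeq C(Q_X,m)$. All entries of $Q_X$ are divisible by $m$. If $m$ is even, then the diagonal entries are divisible by $2m$.
\end{prop}

\begin{proof}
Applying an element of $SL_2(\Z)$ to all the $\xi_i$ changes neither $X$ nor the numbers $d_{ij}$. So we may assume $\xi_1=(1,0)$. Then $d_{1j}=b_j$, and every common divisor of the $b_j$ divides every $d_{ij}$. Thus $m=\gcd\{b_j\}$. Write $b_i=mc_i$ and put
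\[
\nu=\sum_ic_i\iota_i,\qquad h'=\sum_ia_ic_i\gamma(\iota_i)+\sum_{i<j}a_ic_j[\iota_i,\iota_j].
\]
Then $\beta=m\nu$ and $h=mh'$.

Suppose that $m$ is even. Every $b_i$ is then even, so every $a_i$ is odd because $\xi_i$ is primitive. Therefore each $t\in\Hom(H,\Z)$ satisfies
\begin{equation}\label{eq_parity}
h'(t,t)\equiv\sum_ia_ic_i\,t(\iota_i)^2\equiv\sum_ic_i\,t(\iota_i)=t(\nu)\pmod2.
\end{equation}

Return to arbitrary $m$. Since $a_1=1$, $c_1=0$ and $\gcd\{c_i\}=1$, the group $H$ has a basis $\alpha,\nu,\mu_1,\dots,\mu_n$. Let $\alpha^*,\nu^*,\mu_1^*,\dots,\mu_n^*$ be the dual basis. The $\mu_k^*$ form a basis of $\Lambda$, in which $Q_X$ has entries $q_{kl}=mh'(\mu_k^*,\mu_l^*)$. Together with \eqref{eq_parity}, this proves the divisibility assertions.

Decompose $W$ as a wedge of spheres according to the new basis. This gives an equivalence
\[
W\cup_\alpha e^3\cup_\beta e^3\simeq\bigvee_{k=1}^nS^2\vee P^3(m)
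\]
which sends $\alpha$ to zero and sends $\mu_k$ and $\nu$ to the classes with the same names in \eqref{eq_model}. It sends $h$ to
\[
\sum_kq_{kk}\gamma(\mu_k)+\sum_{k<l}q_{kl}[\mu_k,\mu_l]+\sum_kh'(\mu_k^*,\nu^*)\,m[\mu_k,\nu]+h'(\nu^*,\nu^*)\,m\gamma(\nu).
\]
The third sum vanishes by \eqref{eq_orders}. If $m$ is odd, then $m\gamma(\nu)=0$. If $m$ is even, then $2m\gamma(\nu)=0$ and $h'(\nu^*,\nu^*)$ is odd by \eqref{eq_parity}. In both cases the last term equals $m\gamma(\nu)$. The result follows from Proposition~\ref{prop_cells}.
\end{proof}

\section{The homotopy theory of the complexes $C(Q,m)$}\label{sec_model}

Write $Y=\bigvee_{k=1}^nS^2\vee P^3(m)$, and write the attaching map in \eqref{eq_model} as $f_Q+m\gamma(\nu)$. Under (W2), $f_Q$ corresponds to the tensor $\sum_{k,l}q_{kl}\,\mu_k\otimes\mu_l$. The cells of $C(Q,m)$ give generators
\[
H^2=\Z\langle x_1,\dots,x_n\rangle,\qquad H^3=\Z_m\langle v\rangle,\qquad H^4=\Z\langle e\rangle.
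\]
Collapsing $P^3(m)$ and applying (W2) shows that $x_kx_l=q_{kl}e$. All other products of classes of positive degree vanish for dimensional reasons.

\begin{prop}\label{prop_realize}
Every graded ring isomorphism $\varphi\colon H^*(C(Q',m'))\to H^*(C(Q,m))$ is induced by a homotopy equivalence $C(Q,m)\to C(Q',m')$.
\end{prop}

\begin{proof}
Clearly $m=m'$, and $Q$ and $Q'$ have the same size. Write
\[
\varphi(x'_k)=\sum_lw_{kl}x_l,\qquad\varphi(v')=zv,\qquad\varphi(e')=\varepsilon e,
\]
where $M=(w_{kl})\in GL_n(\Z)$, $z$ is an integer prime to $m$, and $\varepsilon=\pm1$. Multiplicativity means that $MQM^t=\varepsilon Q'$.

Let $\theta\colon Y\to Y$ be the wedge of two maps: the self-map of $\bigvee S^2$ with $\mu_l\mapsto\sum_kw_{kl}\mu_k$, and a self-map of $P^3(m)$ of degree $z$ on both cells. By (W2), $\theta_*f_Q=f_{MQM^t}=\varepsilon f_{Q'}$. Moreover
\[
\theta_*(m\gamma(\nu))=z^2m\gamma(\nu)=\varepsilon m\gamma(\nu).
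\]
Indeed, $m\gamma(\nu)$ vanishes for $m$ odd, while for $m$ even it is killed by $2$ and $z$ is odd. Hence $\theta$ extends to a map of mapping cones with degree $\varepsilon$ on the $4$-cell. The extension induces $\varphi$, so it is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{prop}\label{prop_split}
Let $m=2^sq$ with $q$ odd.
\begin{enumerate}
\item $C(Q,m)\simeq C(Q,2^s)\vee P^3(q)$.
\item Suppose that $m$ divides all entries of $Q$, and that $2m$ divides the diagonal entries if $m$ is even. Then no $P^3(k)$ with $k$ even is a homotopy retract of $C(Q,m)$.
\end{enumerate}
\end{prop}

\begin{proof}
There is an equivalence $P^3(m)\simeq P^3(2^s)\vee P^3(q)$ under which $\nu$ is the sum $\nu'+\nu''$ of the two bottom cells. By \eqref{eq_orders},
\[
m\gamma(\nu)=m\gamma(\nu')+m[\nu',\nu'']+m\gamma(\nu'')=q\cdot2^s\gamma(\nu')=2^s\gamma(\nu').
\]
This proves (1).

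Suppose that $P^3(k)$ is a retract and $k$ is even. Then $\Z_k$ is a direct summand of $\Z_m$. So $s\geq1$ and $P^3(2^s)$ is also a retract. Let $\rho\colon C(Q,m)\to P^3(2^s)$ be a retraction, and write $\rho_*\mu_i=y_i\nu'$ and $\rho_*\nu=z\nu'$. As $\rho_*$ maps the torsion subgroup of $\pi_2$ onto $\pi_2(P^3(2^s))$, the integer $z$ is odd. Since $\rho$ is defined on the $4$-cell,
\[
0=\rho_*(f_Q+m\gamma(\nu))=\Big(\sum_{i,j}q_{ij}y_iy_j+mz^2\Big)\gamma(\nu').
\]
The sum over $i,j$ is divisible by $2m$. Thus the coefficient is an odd multiple of $2^s$, which contradicts (W3).
\end{proof}

\section{Local rigidity in higher dimensions}\label{sec_local}

Fix a prime $p$ and a positive integer $\ell$ which generates the group of units of $\Z_p$. Put $R=\Z_{(p)}$. Then
\begin{equation}\label{eq_units}
\ell^j-1\ \text{ is a unit of }R\ \text{ for }1\leq j\leq p-2.
\end{equation}
In this section spaces are pointed and $p$-local, cells are $p$-local cells, and homology has coefficients in $R$ unless others are indicated.

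\begin{dfn}
A \emph{pure space} is a simply connected $p$-local CW-complex $Y$ together with a self-map $\psi$, such that $H_*(Y)$ is a finitely generated free $R$-module concentrated in even degrees and $\psi_*=\ell^j$ on $H_{2j}(Y)$ for all $j$.
\end{dfn}

We use the eigenvalues of $\psi$ to eliminate obstructions. This idea goes back to Sullivan's criterion for formality \cite{Su}, and Cirici and Horel \cite{CH} developed it for cochain algebras with torsion coefficients. Power maps were applied to the stable homotopy theory of quasitoric manifolds in \cite{HKS}.

\subsection{Homotopy groups of pure spaces}

\begin{lemma}\label{lem_hurewicz}
If $Y$ is pure, then the Hurewicz map $\pi_N(\Omega Y)\to H_N(\Omega Y)$ is injective for $1\leq N\leq2p-2$.
\end{lemma}

\begin{proof}
The case $N=1$ is clear. Let $G$ be the loop space of the $2$-connected cover of $Y$. Since $\pi_2(Y)$ is free, loop multiplication gives an equivalence between $\Omega Y$ and the product of $G$ with finitely many $p$-local circles. So it suffices to prove the assertion for the simply connected space $G$. By the Hurewicz theorem we may assume $N\geq3$, and hence that $p$ is odd.

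Let $\lambda\colon G\to G$ be the $\ell$-th power map. It acts as $\ell$ on homotopy groups. For the Postnikov section $G_{N-1}$, the relative Hurewicz theorem gives a natural exact sequence
\[
H_{N+1}(G_{N-1})\xrightarrow{\ \partial\ }\pi_N(G)\longrightarrow H_N(G).
\]
We have $\partial\circ(\lambda_*-\ell)=0$. Therefore it is enough to show that $\lambda_*-\ell$ is surjective on $H_{N+1}(G_{N-1})$.

Let $\pi$ be a finitely generated $R$-module and let $i\geq2$. By Cartan's computation \cite{Ca}, in degrees below $i+2p-2$ the algebra $H^*(K(\pi,i);\Z_p)$ is generated by its classes of degrees $i$ and $i+1$. These form the groups $\Hom(\pi,\Z_p)$ and $\mathrm{Ext}(\pi,\Z_p)$, on which multiplication by $\ell$ on $\pi$ acts as $\ell$. This range of degrees includes $N+1\leq2p-1$.

The Serre spectral sequences of the Postnikov tower show that every eigenvalue of $\lambda^*$ on $H^{N+1}(G_{N-1};\Z_p)$ occurs in the degree $N+1$ part of
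\[
\bigotimes_{i=2}^{N-1}H^*(K(\pi_i(G),i);\Z_p).
\]
That part is spanned by products of generators whose degrees lie between $2$ and $N$. The number $w$ of factors in such a product satisfies $2\leq w\leq p-1$, and the eigenvalue $\ell^w$ differs from $\ell$ modulo $p$ by \eqref{eq_units}. Hence $\lambda_*-\ell$ is bijective on $H_{N+1}(G_{N-1};\Z_p)$, and so on its invariant subspace $H_{N+1}(G_{N-1})\otimes\Z_p$. Nakayama's lemma gives the required surjectivity.
\end{proof}

Let $k\geq2$, and let $Y$ be a pure space whose homology vanishes above degree $2k-2$. For $g\in\pi_{2k-1}(Y)$, let
\[
c(g)\in\big(\tilde H_*(Y)\otimes\tilde H_*(Y)\big)_{2k}
\]
be the image of the class of the new cell in $Y\cup_ge^{2k}$ under the reduced diagonal $\bar\Delta$. It is natural in $Y$. It is also additive in $g$, because there is a map from $Y\cup_{g+g'}e^{2k}$ to $Y\cup_ge^{2k}\cup_{g'}e^{2k}$ which is the identity on $Y$ and sends the top class to the sum of the two top classes.

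\begin{lemma}\label{lem_weights}
Let $(Y,\psi)$ be pure.
\begin{enumerate}
\item Suppose that $2\leq k\leq p$ and that $H_*(Y)$ vanishes above degree $2k-2$. If $g\in\pi_{2k-1}(Y)$ satisfies $c(g)=0$ and $\psi_*g=\ell^kg$, then $g=0$.
\item Suppose that $1\leq k\leq p-1$. Then $\psi_*-\ell^k$ is bijective on the kernel of the Hurewicz map $\pi_{2k}(Y)\to H_{2k}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter Adams' cobar construction \cite{Ad} by word length. This gives a natural filtration $\tilde H_*(\Omega Y)=F^1\supset F^2\supset\cdots$, finite in each degree, and a spectral sequence converging to the quotients $F^s/F^{s+1}$. The $E^1$-term is the tensor algebra on $\tilde H_*(Y)$ with degrees lowered by one. The differential $d^r$ raises length by $r$, and $d^1$ is induced by $\bar\Delta$. The subgroup $F^2$ is the kernel of the homology suspension $\tilde H_N(\Omega Y)\to H_{N+1}(Y)$.

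A letter from $H_{2j}(Y)$ has degree $2j-1$, and $\psi$ acts on it as $\ell^j$. So a word of length $s$ and degree $N$ has $s\leq N$ and $s\equiv N\pmod2$, and $\psi$ acts on it as $\ell^{(N+s)/2}$. Consequently $F^3H_N(\Omega Y)$ is annihilated by
\[
\prod_w(\psi_*-\ell^w),\qquad w=\frac{N+s}2,\quad3\leq s\leq N,\quad s\equiv N\pmod2.
\]
Take $N=2k-2$ in case (1) and $N=2k-1$ in case (2). In case (1) we have $1\leq w-k\leq k-2$, and in case (2) we have $1\leq w-k\leq k-1$. In both cases every $\ell^w-\ell^k$ is a unit by \eqref{eq_units}. It follows that $\psi_*-\ell^k$ is bijective on every $\psi_*$-invariant submodule of $F^3H_N(\Omega Y)$. Also, Lemma~\ref{lem_hurewicz} embeds $\pi_{N+1}(Y)$ in $H_N(\Omega Y)$.

In case (2), this embedding takes the kernel in question into $F^2$. As $N$ is odd, $F^2=F^3$, and the assertion follows.

In case (1), $N$ is even, so $F^1=F^2$. Put $Z=Y\cup_ge^{2k}$. Only $d^1$ can hit words of length two. Hence, for both $Y$ and $Z$, the degree $N$ part of $F^2/F^3$ embeds naturally in
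\[
(\tilde H_*\otimes\tilde H_*)_{2k}\big/\bar\Delta(H_{2k}).
\]
These groups are the same for $Y$ and $Z$, since $H_{2k}(Y)=0$ and $c(g)=0$. As $g$ is null homotopic in $Z$, its image in $H_N(\Omega Y)$ lies in $F^3$. This image is killed by $\psi_*-\ell^k$, so it vanishes. Thus $g=0$.
\end{proof}

\subsection{Realizing isomorphisms}

\begin{prop}\label{prop_pure}
Let $(X,\psi)$ and $(X',\psi')$ be pure spaces whose homology vanishes above degree $2p$. Every isomorphism of graded coalgebras $\varphi\colon H_*(X)\to H_*(X')$ is induced by a homotopy equivalence.
\end{prop}

\begin{proof}
Choose minimal cell structures, which have only even-dimensional cells, and make $\psi$ and $\psi'$ cellular. Write $X_k$ and $X'_k$ for the $2k$-skeleta, which are again pure. We construct maps $\theta_k\colon X_k\to X'_k$ inducing $\varphi$ for $1\leq k\leq p$, such that
\begin{equation}\label{eq_commute}
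\psi'\theta_k\simeq\theta_k\psi\qquad\text{for }k\leq p-1.
\end{equation}
Then $\theta_p$ is the required equivalence. The map $\theta_1$ exists because maps between wedges of $2$-spheres are classified by homology.

Let $2\leq k\leq p$, and suppose that $\theta_{k-1}$ has been constructed. The attaching maps of the $2k$-cells of $X$ are given by the homomorphism
\[
\partial\colon H_{2k}(X)\cong\pi_{2k}(X_k,X_{k-1})\longrightarrow\pi_{2k-1}(X_{k-1}).
\]
It satisfies $\psi_*\partial=\ell^k\partial$ and $c\circ\partial=\bar\Delta$. Define $\partial'$ in the same way for $X'$, and put
\[
\delta=(\theta_{k-1})_*\partial-\partial'\varphi\colon H_{2k}(X)\longrightarrow\pi_{2k-1}(X'_{k-1}).
\]
By \eqref{eq_commute}, $\psi'_*\delta=\ell^k\delta$. Since $\varphi$ is a map of coalgebras, $c\circ\delta=(\varphi\otimes\varphi)\bar\Delta-\bar\Delta\varphi=0$. Lemma~\ref{lem_weights}(1) gives $\delta=0$. We can therefore extend $\theta_{k-1}$ over each $2k$-cell $e$ by a representative of $\varphi(e)\in\pi_{2k}(X'_k,X'_{k-1})$. The resulting map $\theta\colon X_k\to X'_k$ induces $\varphi$.

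If $k\leq p-1$, it remains to arrange \eqref{eq_commute}. Fix a homotopy between $\psi'\theta$ and $\theta\psi$ on $X_{k-1}$. The obstruction to extending it over $X_k$ is the difference cochain
\[
D\in\Hom\big(H_{2k}(X),\pi_{2k}(X'_k)\big).
\]
Both maps induce $\ell^k\varphi$ on $H_{2k}$, so $D$ takes values in the kernel $K$ of the Hurewicz map of $X'_k$. Alter $\theta$ on the $2k$-cells by a cochain $E\in\Hom(H_{2k}(X),K)$. This changes neither its restriction to $X_{k-1}$ nor its effect on homology. By the naturality of difference cochains, it replaces $D$ by
\[
D+\psi'_*E-E\psi_*=D+(\psi'_*-\ell^k)E.
\]
By Lemma~\ref{lem_weights}(2), this vanishes for a suitable $E$. Take $\theta_k$ to be the altered map.
\end{proof}

\section{Two families of non-rigid toric orbifolds}\label{sec_examples}

Both families are bundles over $\CP^1$. Given $m\geq1$ and weights $(c_j,a_j)\in\Z\times\Z_{>0}$ for $1\leq j\leq d$, let
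\begin{equation}\label{eq_quotient}
\begin{gathered}
X=\big((\C^2\setminus0)\times(\C^d\setminus0)\big)\big/(\C^*)^2,\\
(s,t)\cdot(w,z_1,\dots,z_d)=(s^mw,\ s^{c_1}t^{a_1}z_1,\ \dots,\ s^{c_d}t^{a_d}z_d).
\end{gathered}
\end{equation}
This is a projective toric orbifold of dimension $2d$; see \cite[Chapters 5, 12 and 14]{CLS}. Explicitly, for $L$ large it is the quotient by $T^2$ of the level set
\[
m|w|^2+\sum_jc_j|z_j|^2=L,\qquad\sum_ja_j|z_j|^2=1.
\]
Its polytope is combinatorially $\Delta^1\times\Delta^{d-1}$, and the facets correspond to the vanishing of the $d+2$ coordinates. The images of the coordinate circles of $T^{d+2}$ generate the lattice of the quotient torus, and they are multiples of the characteristic vectors. Hence $H^{2d-1}(X)=0$ by Lemma~\ref{lem_basic}(2).

The map $\pi\colon X\to\CP^1$, $[w,z]\mapsto[w]$, is a fibre bundle which is trivial over the two standard charts. If the character $s^it^j$ is trivial on all stabilizers, it defines a line bundle $\cO(i,j)$, and polynomials of weight $(i,j)$ are sections of this bundle. We write $u=c_1(\cO(m,0))$, which is the pullback of the generator of $H^2(\CP^1)$.

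\subsection{The torsion-free family}

Let $p$ be a prime and let $\kappa\in\{0,1\}$. Put $k=(p+1)\kappa$. Let $V_\kappa$ be the space \eqref{eq_quotient} with $m=1$, $d=p+1$ and weights
\[
(-k,1),\ \underbrace{(0,1),\ \dots,\ (0,1)}_{p-1},\ (0,p).
\]
Its fibre is the weighted projective space $\mathbb{P}(1,\dots,1,p)$, and $V_0$ is the trivial bundle. We use a fibrewise version of the description of weighted projective spaces as Thom spaces \cite{BFR}. Write $\cP^1$ for the first Steenrod power at $p$, with $\cP^1=Sq^2$ if $p=2$.

\begin{prop}\label{prop_V}
The rings $H^*(V_0)$ and $H^*(V_1)$ are torsion-free and isomorphic. The operation $\cP^1$ vanishes on $H^*(V_0;\Z_p)$ and is nonzero on $H^4(V_1;\Z_p)$.
\end{prop}

\begin{proof}
The subspace $S=\{z_{p+1}=0\}$ is a $\CP^{p-1}$-bundle over $\CP^1$. With $h=c_1(\cO(0,1))\in H^2(S)$, the projective bundle formula gives
\[
H^*(S)=\Z[u,h]\big/\big(u^2,\ h^{p-1}(h-ku)\big).
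\]
The subspace $C=\{z_1=\dots=z_p=0\}$ is a section of $\pi$. Its complement is the total space of the line bundle $\cO(0,p)$ over $S$, so $V_\kappa/C$ is the Thom space of this bundle. Let $\tau$ be the Thom class. Since $C$ is a retract of $V_\kappa$,
\[
H^*(V_\kappa)=\Z\langle1,u\rangle\oplus\tau H^*(S),
\]
with products $u\cdot\tau y=\tau(uy)$ and $\tau y\cdot\tau y'=\tau(phyy')$.

Put $x=\tau-p\kappa u$. As $u^2=0$, for $j\geq2$ we obtain
\[
x^j=p^{j-1}\,\tau\big(h^{j-1}-j\kappa\,h^{j-2}u\big).
\]
In particular $x^{p+1}=0$, because $h^p=(p+1)\kappa\,h^{p-1}u$. The same formula shows that
\[
1,\quad u,\quad x^j/p^{j-1},\quad ux^j/p^{j-1}\qquad(1\leq j\leq p)
\]
is an integral basis. Thus $H^*(V_\kappa)$ is a subring of $\Q[u,x]/(u^2,x^{p+1})$ which does not depend on $\kappa$.

Modulo $p$ we have $\cP^1\tau=\tau(ph)^{p-1}=0$ and $\cP^1u=u^p=0$. The Cartan formula gives
\[
\cP^1(\tau h^ju^i)=j\,\tau h^{j+p-1}u^i.
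\]
If $\kappa=0$, then $h^p=0$ and all these classes vanish. If $\kappa=1$, then $\cP^1(\tau h)=(p+1)\tau h^{p-1}u$ is a generator of the top cohomology group.
\end{proof}

\subsection{The family with odd torsion}

Let $p$ be an odd prime and let $m=p^r$ with $r\geq1$. Call an integer $k$ \emph{admissible} if $k\equiv2\pmod3$ and $k(k-1)$ is prime to $p$. For such $k$, let $B_k$ be the space \eqref{eq_quotient} with this $m$, with $d=3$, and with
\[
a_1=a_2=a_3=1,\qquad\mathbf{c}=(c_1,c_2,c_3)=(0,1,k).
\]
The differences $c_i-c_j$ with $i\neq j$ are units modulo $m$.

Every stabilizer satisfies $s^m=t^m=1$, so the class $x=c_1(\cO(0,m))$ is defined. The function $z_j^m$ is a section of a line bundle with first Chern class $x+c_ju$. These three sections have no common zero, and therefore
\begin{equation}\label{eq_cubic}
x(x+u)(x+ku)=0.
\end{equation}
Let $C_j$ be the section of $\pi$ on which only $z_j$ is nonzero among $z_1,z_2,z_3$. Since $z_j^m$ does not vanish on $C_j$,
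\begin{equation}\label{eq_degrees}
\langle u,[C_j]\rangle=1,\qquad\langle x,[C_j]\rangle=-c_j.
\end{equation}

For $\{i,j,l\}=\{1,2,3\}$, let $S_{ij}=\{z_l=0\}$. Because $c_i-c_j$ is a unit modulo $m$, the pairs $(s,t)$ with $s^m=t^m=1$ act on $(z_i,z_j)$ through all pairs of $m$-th roots of unity. So the coordinates $(w,z_i^m,z_j^m)$ identify $S_{ij}$ with the Hirzebruch surface of degree $|c_i-c_j|$. In this surface $C_i$ and $C_j$ are disjoint sections. Their self-intersection numbers are $c_i-c_j$ and $c_j-c_i$ in some order, and $x$ has degree one on a fibre of $S_{ij}\to\CP^1$.

\begin{lemma}\label{lem_ring}
The ring $H^*(B_k)$ is independent of the admissible integer $k$. There are generators
\[
H^2=\Z\langle u,y\rangle,\quad H^3=\Z_m\langle v\rangle,\quad H^4=\Z\langle uy,y^2\rangle,\quad H^5=0,\quad H^6=\Z\langle e\rangle
\]
with $u^2=0$, $y^3=0$ and $uy^2=me$. The class $v$ annihilates all classes of positive degree.
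\end{lemma}

\begin{proof}
The fibre $F$ of $\pi$ is the quotient of $\CP^2$ by $\Z_m$ acting with weights $(0,1,k)$. Let $e_1,e_2,e_3$ be the ray generators of $\CP^2$, so that $e_1+e_2+e_3=0$. The lattice of $F$ has basis $e_3$ and $-(e_2+ke_3)/m$. In this basis, $e_3,e_1,e_2$ are the primitive vectors
\[
(1,0),\qquad(k-1,m),\qquad(-k,-m).
\]
Thus $m_F=m$ and $Q_F=(m)$. By Proposition~\ref{prop_normal}, the groups $H^2(F)$, $H^3(F)$ and $H^4(F)$ are $\Z$, $\Z_m$ and $\Z$, and the square of a generator of $H^2(F)$ generates $mH^4(F)$.

Put $y=x+\frac{k+1}3u$. Then $y^3=0$ by \eqref{eq_cubic}. The restriction of $y$ generates $H^2(F)$, since it has degree one on a fibre of $S_{12}$. Consider the Wang sequence
\[
\cdots\to H^{j-2}(F)\to H^j(B_k)\to H^j(F)\to H^{j-1}(F)\to H^{j+1}(B_k)\to\cdots,
\]
whose first map sends the restriction of a class $z$ to $\pm uz$. It gives $H^2(B_k)=\Z\langle u,y\rangle$ and $H^3(B_k)\cong\Z_m$. It also gives $H^6(B_k)\cong H^4(F)$, with $uy^2$ equal to $m$ times a generator.

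We know that $H^5(B_k)=0$, so the map $H^4(F)\to H^3(F)$ is onto. Hence there is an exact sequence
\[
0\to\Z\langle uy\rangle\to H^4(B_k)\to mH^4(F)\to0,
\]
and $uy,y^2$ is a basis of $H^4(B_k)$. Finally, products with $v$ vanish because there is no torsion above degree three.
\end{proof}

The integer $k$ is visible with coefficients in $\Z_m$. Let $A=(\Z_m)^3$ with the coordinatewise product. Denote its standard basis by $\epsilon_1,\epsilon_2,\epsilon_3$, and put $\one=(1,1,1)$.

\begin{lemma}\label{lem_modm}
Evaluation on $C_1,C_2,C_3$ is an isomorphism $H^2(B_k;\Z_m)\to A$. There is an isomorphism $H^4(B_k;\Z_m)\to A/\Z_m\one$ under which the cup product is induced by the product of $A$.
\end{lemma}

\begin{proof}
Since $c_i-c_j$ is a unit, $C_i$ and $C_j$ form an orthogonal basis of $H_2(S_{ij};\Z_m)$. So a class which vanishes on $C_1,C_2,C_3$ restricts to zero on each $S_{ij}$. Every edge of the prism lies in one of its three quadrilateral facets, and these correspond to the surfaces $S_{ij}$. By Lemma~\ref{lem_basic}(1), the class is zero. Thus evaluation is injective. It is bijective because $H^2(B_k;\Z_m)$ has order $m^3$ by Lemma~\ref{lem_ring}.

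Let $z,z'\in H^2(B_k;\Z_m)$ have images $(\zeta_i)$ and $(\zeta'_i)$ in $A$. Computing in the orthogonal basis, we get
\[
\pm(c_i-c_j)\langle zz',[S_{ij}]\rangle=\zeta_i\zeta'_i-\zeta_j\zeta'_j,
\]
with a sign depending only on $i$ and $j$. An element of $A/\Z_m\one$ is specified by the two differences of its consecutive coordinates. So evaluation on these multiples of $[S_{12}]$ and $[S_{23}]$ defines a homomorphism $H^4(B_k;\Z_m)\to A/\Z_m\one$ which is compatible with products. It is onto, as one sees by taking $(\zeta'_i)=\one$. Both groups have order $m^2$, so it is an isomorphism.
\end{proof}

\begin{prop}\label{prop_B}
Let $d\geq3$ and put $Z_k=B_k\times(\CP^1)^{d-3}$. If $Z_k$ and $Z_{k'}$ have the same $p$-local homotopy type, then an affine bijection of $\Z_m$ carries $\{0,1,k\}$ onto $\{0,1,k'\}$.
\end{prop}

\begin{proof}
We show that the relevant data can be recovered from the rings $H^*(Z_k;\Z_{(p)})$ and $H^*(Z_k;\Z_m)$ and the reduction map between them. By Lemma~\ref{lem_ring}, we have $H^3(Z_k;\Z_m)=H^3(B_k;\Z_m)\cong\Z_m$ and $H^5(B_k;\Z_m)=0$. The K\"unneth formula then shows that $A=H^2(B_k;\Z_m)$ is the annihilator of $H^3(Z_k;\Z_m)$ in $H^2(Z_k;\Z_m)$. Inside $A$ we recover the following.

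\begin{enumerate}
\item[(a)] The submodule spanned by $\one$ and $\mathbf{c}$. By \eqref{eq_degrees}, it consists of the elements of $A$ which are reductions of classes in $H^2(Z_k;\Z_{(p)})$.
\item[(b)] The submodule $\Z_m\one$. A square-zero class in $H^2(Z_k;\Z_{(p)})$ has $y$-coefficient zero. So such classes span the submodule generated by $u$ and the classes of the $\CP^1$ factors. The reduction of this submodule meets $A$ in $\Z_m\one$.
\item[(c)] The set of unit multiples of $\epsilon_1,\epsilon_2,\epsilon_3$. It consists of those $\zeta\in A\setminus pA$ for which the group of cup products $\zeta\cdot A$ is cyclic. Indeed, by Lemma~\ref{lem_modm} this group is generated by the elements $\zeta_i\epsilon_i$ in $A/\Z_m\one$. If $\zeta_1$, say, is a unit, then the group contains $\epsilon_1$, which has order $m$. It is then cyclic exactly when it equals $\Z_m\epsilon_1$, that is, when $\zeta_2=\zeta_3=0$.
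\end{enumerate}

A $p$-local equivalence therefore induces a linear automorphism of $A$ which matches these data for $k$ and $k'$. By (c), it is a permutation $\sigma$ of the coordinates followed by a diagonal matrix. By (b), the diagonal matrix is scalar. By (a), the vector $\mathbf{c}'=(0,1,k')$ equals $a\,\sigma(\mathbf{c})+b\one$ for some $a,b\in\Z_m$. The entries of $\mathbf{c}'$ are distinct modulo $p$, so $a$ is a unit.
\end{proof}

\section{Proof of the main theorems}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_model}]
Proposition~\ref{prop_normal} gives $X\simeq C(Q_X,m_X)$ for one basis of $\Lambda$. Changing the basis does not change the cohomology ring of the model, so by Proposition~\ref{prop_realize} any basis may be used. The other two assertions follow from Proposition~\ref{prop_split}, whose divisibility hypotheses hold by Proposition~\ref{prop_normal}.
\end{proof}

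\begin{proof}[Proof of Theorem~\ref{thm_rigidity}]
By Theorem~\ref{thm_model} we may replace $X$ and $X'$ by their models, and then Proposition~\ref{prop_realize} applies. The description of the cohomology in Section~\ref{sec_model} shows that the two rings are isomorphic exactly when $m_X=m_{X'}$ and $MQ_XM^t=\pm Q_{X'}$ for some $M\in GL_n(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}]
(1) If $d=1$, then $X=X'=S^2$ and the assertion is clear. Otherwise, $H_*(X;\Z_{(p)})$ is free and embeds in $H_*(X;\Q)$. By Lemma~\ref{lem_basic}, the space $X_{(p)}$ with the localization of the power map $\psi^\ell$ is pure, and the same holds for $X'$. Apply Proposition~\ref{prop_pure} to the dual of the given ring isomorphism.

(2) Take $V_\kappa\times(\CP^1)^{d-p-1}$ for $\kappa=0,1$. By Proposition~\ref{prop_V} and the K\"unneth formula, their cohomology rings are torsion-free and isomorphic. By the Cartan formula, the stable operation $\cP^1$ vanishes identically for $\kappa=0$. It does not vanish for $\kappa=1$, since $V_1$ is a retract of the product.

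(3) Let $m=p^r$. By Lemma~\ref{lem_ring}, the spaces $Z_k$ with $k$ admissible have isomorphic integral cohomology rings. Each of the $p^{r-1}$ residue classes modulo $m$ which reduce to $2$ modulo $p$ contains an admissible integer. An affine map as in Proposition~\ref{prop_B} is determined by the two elements of $\{0,1,k\}$ which it sends to $0$ and $1$. So, for a given $k$, at most six residues $k'$ can give the same $p$-local homotopy type. We obtain at least $p^{r-1}/6$ distinct $p$-local homotopy types, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_answer}]
The only $2$-dimensional toric orbifold is $S^2$, and the case $d=2$ is Theorem~\ref{thm_rigidity}. For $d\geq3$, counterexamples are given by Theorem~\ref{thm_higher}(2) at the prime $2$ and by Theorem~\ref{thm_higher}(3) at each odd prime.
\end{proof}

\end{document}
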